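\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Ball}{\mathbb B}
\newcommand{\Id}{\mathbf 1}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ee}{\mathfrak e}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\dd}{\mathrm d}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}

\title[The Hopf--Rinow theorem on loop groups]{On the Hopf--Rinow Theorem for Weak Sobolev Metrics on Loop Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58B20, 22E67, 58E20}

\begin{document}

\begin{abstract}
By viewing shortest paths as fractional harmonic maps into a Hilbert space, we prove that any two homotopic smooth loops in a compact Lie group are joined by a smooth minimizing geodesic, for the invariant Sobolev metric of every positive order. We also exhibit gauge groups whose exponential map is everywhere defined and Fredholm, but not onto.
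\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be a compact connected Lie group, with an $\Ad$-invariant inner product on its Lie algebra $\kk$, and let $LK$ be the group of smooth maps from $\T=\R/2\pi\mathbb Z$ to $K$. Fix $s>0$ and $\lambda\ge0$. Let $A$ be a Fourier multiplier on $\T$ whose symbol is $(\lambda+n^2)^s$ for $n\ne0$ and is positive for $n=0$; the main example is $A=(1-\partial_x^2)^s$. The {\em velocity\/} of a path $g$ in $LK$ is $u=(\partial_tg)g^{-1}$, and its {\em speed\/} is $\langle Au,u\rangle_{L^2}^{1/2}$. This defines the right invariant {\em Sobolev metric of order $s$\/} (see \cite{Freed}); the left invariant one is isometric to it by inversion. A variation $\delta g=gZ$ changes the velocity by $\Ad_g\partial_tZ$. Hence the geodesics are the smooth solutions of:
\begin{equation}\label{eq:geodesic}
Au=\Ad_g\,m_0,\qquad\text{with $m_0$ independent of $t$}.
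\end{equation}
We write $\Exp$ for the Riemannian exponential map at the identity $\Id$, and $\exp$ for the exponential of a finite dimensional group. The endpoint of a geodesic is {\em conjugate\/} to $\Id$ if the differential of $\Exp$, taken in a Sobolev completion of high order, is not an isomorphism at its initial velocity.

Two points of a complete Hilbert manifold need not be joined by a shortest path \cite{Grossman}, or by any geodesic \cite{Atkin}, although generic pairs are \cite{Ekeland}. Biliotti, Exel, Piccione and Tausk \cite{BEPT} showed that the conjugate instants along a geodesic can form an essentially arbitrary closed set, and that the finite dimensional picture returns when the exponential map is Fredholm. The Fredholm property was proved for Sobolev metrics on loop groups by Misio\l ek \cite{Misiolek}, and for two dimensional ideal fluids in \cite{EMP}. It is then natural to ask whether such metrics also satisfy the Hopf--Rinow theorem. For fluids this is the two point problem (see \cite{KMS,DHM}). We answer the question for loop groups, and we show that the Fredholm property alone does not decide it.

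\begin{teo}
Let $K$ be a compact connected Lie group and let $s>0$. Then:
\begin{itemize}
\item[(a)] any two points in the same component of $LK$ are joined by a smooth geodesic which is shortest among all piecewise smooth paths; in particular, $\Exp$ maps $C^\infty(\T,\kk)$ onto the identity component;
\item[(b)] the same holds for the group $\Omega K$ of based loops with the invariant metric $\sum_n\vert n\vert^{2s}\vert\hat u(n)\vert^2$, which for $s=\frac12$ is its K\"ahler metric;
\item[(c)] the loops that are joined to $\Id$ by exactly one minimizing geodesic, and are not conjugate to $\Id$ along it, form an open dense subset of the identity component of $LK$.
\end{itemize}
In contrast, let $n\ge4$ be such that $\pi_n(K)\ne0$, and let $\Ball$ be the closed unit ball of $\R^n$. Endow the group of smooth maps $\Ball\to K$ equal to $\Id$ on $\partial\Ball$ with the right invariant metric $\int_\Ball\vert\nabla u\vert^2$. Its exponential map is everywhere defined and Fredholm of index zero, but it is not onto the identity component.
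\end{teo}

The range of $s$ is sharp. For $s=0$ the geodesics are the curves $\exp(tu)$, and the loop $\mathrm{diag}(e^{ix},e^{-ix})$ in $\mathrm{SU}(2)$ has no continuous logarithm (see \cite{PS}). For $s>\frac12$ the metric is a strong one on the Hilbert Lie group of $H^s$ loops, where minimizers are given by known methods \cite{BV,BHM}, and only their smoothness is at issue. The main case is $s\le\frac12$. Here $H^s$ does not embed in $C^0$, so no such group exists, and for $s<\frac12$ a path of finite length may even pass through loops with jumps. The earlier results of this kind for weak metrics that are known to us rest on an explicit model of the space, as in \cite{Lenells}. The last part of the Theorem applies, for instance, to $K=\mathrm{SU}(2)$ and $n=4$. We do not settle the two point problem for fluids.

The proof treats the velocity of a path as a map from $\T$ to $L^2([0,1],\kk)$, constrained to lie in prescribed fibers of the parallel transport map of Terng and Thorbergsson \cite{TT}. A shortest path then becomes a fractional harmonic map. For a fixed compact target, such maps are smooth when $s=\frac12$, by Da Lio and Rivi\`ere \cite{DLR}. For $s<\frac12$, Millot, Sire and Yu \cite{MSY} proved that minimizers are continuous off a locally finite set, and everywhere if the target is a round sphere. We follow their scheme of extension, monotonicity and small energy decay. Our targets are infinite dimensional and vary with the point, so all the estimates are proved here. The decisive step is to exclude jumps. It uses the singularities of the exponential map of $K$, through Crittenden's theorem on cut and conjugate points \cite{Crittenden}.

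Section~\ref{sec:transport} collects the facts we need on the parallel transport map, and Section~\ref{sec:lifts} reduces the problem to the regularity of minimal lifts. Their continuity is proved in Section~\ref{sec:continuity} and their smoothness in Section~\ref{sec:smooth}. Statements (a), (b) and (c) are deduced in Section~\ref{sec:shortest}. Section~\ref{sec:notonto} contains the example in which $\Exp$ is not onto.

\section{The parallel transport map and its fibers}\label{sec:transport}

Let $G$ be the universal cover of $K$, with its bi-invariant distance $d$. It is the product of a compact simply connected group $G_0$ and a vector space, and we regard it as a group of matrices. Set $\Hcal=L^2([0,1],\kk)$, with norm $\vert\cdot\vert$. We identify $\kk$ with the constants in $\Hcal$ and denote by $\Hcal_0$ its orthogonal complement. We write $w=w^\top+w^\perp$, with $w^\top\in\Hcal_0$ and $w^\perp\in\kk$.

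For $w\in\Hcal$, let $g_w:[0,1]\to G$ solve $g_w'=wg_w$, $g_w(0)=\Id$. The {\em parallel transport map\/} is the smooth map $\Phi:\Hcal\to G$, $\Phi(w)=g_w(1)$ (see \cite{TT}). We set $F=\Phi^{-1}(\Id)$ and $R_w(t)=\Ad_{g_w(t)}$, and we view $R_w$ also as an orthogonal operator on $\Hcal$.

\begin{lem}\label{thm:Phi}
For $v,w\in\Hcal$, the following hold:
\begin{itemize}
\item[(a)] the affine isometry $T_wv=R_w^{-1}(v-w)$ satisfies $\Phi(T_wv)=\Phi(w)^{-1}\Phi(v)$;
\item[(b)] $d\big(g_v(t),g_w(t)\big)\le\vert v-w\vert$ and $\Vert R_v(t)-R_w(t)\Vert\le C\vert v-w\vert$ for all $t$;
\item[(c)] $\Phi(w)^{-1}\dd\Phi_w(v)=(R_w^{-1}v)^\perp$;
\item[(d)] $\Phi(w+\phi R_wY)=\Phi(w)\exp\big(Y\int_0^1\phi\big)$, for $Y\in\kk$ and $\phi\in L^2([0,1],\R)$;
\item[(e)] if $w_j\to w$ weakly then $\Phi(w_j)\to\Phi(w)$.
\end{itemize}
\end{lem}
\begin{proof}
The path $g_w^{-1}g_v$ has velocity $T_wv$. This gives (a) and (b), and it reduces (c) to the identity $\dd\Phi_0(v)=\int_0^1v$. The path $g_w(t)\exp\big(Y\int_0^t\phi\big)$ has velocity $w+\phi R_wY$, which gives (d). For (e), note that the paths $g_{w_j}$ are equicontinuous, and that every uniform limit $g$ of a subsequence satisfies $g(t)=\Id+\int_0^twg$.
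\end{proof}

By the implicit function theorem there is a smooth $\kk$-valued map $f$, defined near $(0,\Id)$ in $\Hcal_0\times G$, such that $\Phi\big(w+f(w,k)\big)=k$. Moreover, $w^\perp=f\big(w^\top,\Phi(w)\big)$ for all small $w\in\Hcal$. We have $f(0,\Id)=0$ and:
\begin{equation}\label{eq:chart}
\Vert\partial_wf(w,k)\Vert\le C\big(\vert w\vert+d(\Id,k)\big),\qquad\Vert\partial_kf(w,k)\Vert\le C.
\end{equation}
Applying this to $T_wv$ gives the following inequality when $\vert v-w\vert$ is small; it is trivial otherwise:
\begin{equation}\label{eq:normal}
\big\vert\big(R_w^{-1}(v-w)\big)^\perp\big\vert\le C\vert v-w\vert^2+C\,d\big(\Phi(v),\Phi(w)\big),\qquad v,w\in\Hcal.
\end{equation}

The next lemma says that a closed ball having a chord of $F$ as a diameter contains a curve of $F$. It is here that simple connectedness is essential.

\begin{lem}\label{thm:chord}
Given $Q\in F\setminus\{0\}$, there is a smooth curve $P$ in $F$ with $P(0)=0$, $P'(0)\ne0$ and $\vert P(\varepsilon)\vert^2\le\langle P(\varepsilon),Q\rangle$ for all small $\varepsilon\ge0$.
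\end{lem}
\begin{proof}
If $Q^\top\ne0$, take $P(\varepsilon)=\varepsilon Q^\top+f(\varepsilon Q^\top,\Id)=\varepsilon Q^\top+O(\varepsilon^2)$.

Otherwise $Q$ is a constant, and $t\mapsto\exp(tQ)$ is a closed geodesic of $G_0$ of period $1$. Its cut point occurs at some $t_0\le\frac12$. In a compact simply connected symmetric space, the cut point along any geodesic is the first conjugate point \cite{Crittenden}. So $\ad_{t_0Q}$ has a nonzero eigenvalue in $2\pi i\mathbb Z$, and there is $Y\in\kk$ fixed by $\Ad_{\exp(t_0Q)}$ with $[Y,Q]\ne0$. Put $X_\varepsilon=t_0\Ad_{\exp(\varepsilon Y)}Q$, so that $\exp X_\varepsilon=\exp X_0$. The path $\exp(tX_0)\exp(-tX_\varepsilon)$ ends at $\Id$, hence its velocity
\[P(\varepsilon)=X_0-\Ad_{\exp(tX_0)}X_\varepsilon\]
lies in $F$. Clearly $P(0)=0$ and $P'(0)\ne0$. Since $\vert P-X_0\vert=\vert X_0\vert$, we get $\vert P\vert^2=2t_0\langle P,Q\rangle\le\langle P,Q\rangle$.
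\end{proof}

\section{The minimal lifts associated to a loop}\label{sec:lifts}

Consider the Hilbert space $\Ecal=L^2\big([0,1],H^s(\T,\kk)\big)=H^s(\T,\Hcal)$, with squared norm:
\[E(u)=\int_0^1\langle Au(t),u(t)\rangle_{L^2}\,\dd t.\]
A {\em lift\/} of a smooth loop $\eta:\T\to G$ is an element $u\in\Ecal$ with $\Phi\big(u(x)\big)=\eta(x)$ for almost all $x$. It is {\em minimal\/} if it minimizes $E$ among the lifts of $\eta$. The velocity of a piecewise smooth path in $LG$ from $\Id$ to $\eta$ is a lift. Such paths exist because $G$ is simply connected.

\begin{lem}\label{thm:existence}
If $\eta_j\to\eta$ uniformly and lifts $u_j$ of $\eta_j$ converge weakly to $u$ in $\Ecal$, then $u$ is a lift of $\eta$. In particular, every smooth loop has a minimal lift.
\end{lem}
\begin{proof}
By Rellich's theorem, we may pass to a subsequence for which all the coordinates of $u_j$ in an orthonormal basis of $\Hcal$ converge almost everywhere to those of $u$. By Fatou's lemma, $\liminf\vert u_j(x)\vert<+\infty$ for almost all $x$. For almost all $x$, a subsequence of $u_j(x)$, depending on $x$, therefore converges weakly to $u(x)$. Now use Lemma~\ref{thm:Phi}(e).
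\end{proof}

Given a lift $u$, we write $R(x)=R_{u(x)}$. Recall that for $\sigma>\frac12$ the space $H^\sigma(\T)$ is an algebra, which acts by multiplication on $H^\nu(\T)$ for $\vert\nu\vert\le\sigma$. Solving $\partial_tR=\ad_uR$ in this algebra, we see that:
\begin{equation}\label{eq:Rsigma}
u\in L^2([0,1],H^\sigma),\ \sigma>\tfrac12\quad\Longrightarrow\quad R,R^{-1}\in C^0([0,1],H^\sigma).
\end{equation}

\begin{lem}\label{thm:EL}
If $u$ is a minimal lift, then $\langle Au,\kappa R\xi\rangle=0$ for all $\kappa\in C^\infty(\T,\R)$ and $\xi\in\Hcal_0$. Here the pairing is that of $H^{-s}(\T,\Hcal)$ with $\Ecal$.
\end{lem}
\begin{proof}
The map $\Hcal\ni\xi\mapsto\kappa R\xi\in\Ecal$ is bounded. For $s>\frac12$ this follows from \eqref{eq:Rsigma}. For $s\le\frac12$ it follows from Lemma~\ref{thm:Phi}(b) and the description of $H^s$ by first differences. By density we may thus take $\xi=\phi Y$, with $Y\in\kk$ and $\int_0^1\phi=0$. Then $u+\varepsilon\kappa R\xi$ is a lift for every $\varepsilon$, by Lemma~\ref{thm:Phi}(d).
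\end{proof}

The next two sections are devoted to the following result.

\begin{prop}\label{thm:regularity}
Every minimal lift $u$ of a smooth loop $\eta$ is the velocity of a smooth geodesic of $LG$ from $\Id$ to $\eta$. Moreover, if $\eta_j\to\eta$ in $C^\infty$ and minimal lifts $u_j$ of $\eta_j$ converge to $u$ in $\Ecal$, then $u_j\to u$ in $C^\infty([0,1]\times\T)$.
\end{prop}

\section{The continuity of minimal lifts}\label{sec:continuity}

In this section $0<s\le\frac12$, $a=1-2s$, and $u$ is a minimal lift of $\eta$. Given $\alpha\in\left]0,1\right[$, we say that $u$ satisfies $(\mathrm M_\alpha)$ if there is a constant $M$ such that, for every interval $I\subset\T$:
\[\int_I\int_I\frac{\vert u(x)-u(x')\vert^2}{\vert x-x'\vert^{1+2s}}\,\dd x\,\dd x'\le M\vert I\vert^{a+2\alpha}.\]
By Campanato's criterion, $(\mathrm M_\alpha)$ implies $u\in C^\alpha(\T,\Hcal)$. The converse is clear when $\alpha>s$.

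\begin{prop}\label{thm:Morrey}
The lift $u$ satisfies $(\mathrm M_\alpha)$ for every $\alpha\in\left]0,s\right[$. For a sequence $u_j$ as in Proposition~\ref{thm:regularity}, the constant $M$ can be chosen independent of $j$.
\end{prop}

We prepare the proof in three steps. In this section the constants $C$, and the bound on the radii $r$ that we call small, depend only on $A$, $K$ and upper bounds for $E(u)$ and for the Lipschitz constant of $\eta$. Linear facts about $\Hcal$-valued maps follow from the scalar ones by summing over an orthonormal basis.

\subsection{Comparison maps}
Let $U:\T\times\left]0,+\infty\right[\to\Hcal$ be the Caffarelli--Silvestre extension of $u$ (see \cite{CS,RS}). We use the following property. There is $c_s>0$ such that every map $V$ with trace $v$ on $y=0$ satisfies:
\[\iint y^a\vert\nabla V\vert^2\,\dd x\,\dd y\ge c_s\big\langle(-\partial_x^2)^sv,v\big\rangle,\]
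with equality for $V=U$.

Fix a point of $\T$, which we take as the origin. Let $(\rho,\theta)$ be polar coordinates, with $\theta\in[0,\pi]$, and let $B_r$ be the half disc $\rho<r$. For $V:B_r\to\Hcal$ and $\psi:[0,\pi]\to\Hcal$, set:
\[\Dcal_r(V)=r^{-a}\int_{B_r}y^a\vert\nabla V\vert^2,\qquad\tau(\psi)=\int_0^\pi\vert\psi'\vert^2\sin^a\theta\,\dd\theta.\]
Since $a<1$, the oscillation of $\psi$ is at most $C\tau(\psi)^{1/2}$. We abbreviate $\Theta(r)=\Dcal_r(U)$ and $\tau(r)=\tau\big(U(r,\cdot)\big)$. The function $\Theta$ is locally absolutely continuous, and:
\begin{equation}\label{eq:derivative}
r\Theta'(r)\ge\tau(r)-a\Theta(r)\quad\text{for almost all $r$}.
\end{equation}
Call a radius $r$ {\em good\/} if $\tau(r)<+\infty$ and the endpoints of the arc $U(r,\cdot)$ are $u(\pm r)\in\Phi^{-1}\big(\eta(\pm r)\big)$. Almost every radius is good.

\begin{lem}\label{thm:comparison}
Let $r$ be small and good. Let $V:B_r\to\Hcal$ agree with $U$ on $\rho=r$, and assume that its trace $v$ satisfies one of the following conditions almost everywhere on $\left]-r,r\right[$:
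\begin{itemize}
\item[(i)] $\Phi\big(v(x)\big)=\eta(x)$;
\item[(ii)] $a>0$ and $\Phi\big(v(x)\big)=\eta(r\operatorname{sign}x)$.
\end{itemize}
Then $\Theta(r)\le(1+Cr^{2s})\Dcal_r(V)+Cr^{2s}$.
\end{lem}
\begin{proof}
Assume (i) and extend $V$ by $U$ outside $B_r$, so that $v$ is a lift of $\eta$. The symbol of $A_1=A-(-\partial_x^2)^s$ is square summable, so $A_1u$ is bounded. As $v-u$ is supported in $[-r,r]$:
\[\big\vert\langle A_1v,v\rangle-\langle A_1u,u\rangle\big\vert\le C\big(\Vert v-u\Vert_{L^1}+\Vert v-u\Vert_{L^2}^2\big)\le C\big(r+\Vert v-u\Vert_{L^2}^2\big).\]
Integrating $\partial_y(V-U)$ along vertical segments and using the Cauchy--Schwarz inequality gives $\Vert v-u\Vert_{L^2}^2\le Cr\big(\Theta(r)+\Dcal_r(V)\big)$. Thus $E(u)\le E(v)$ implies:
\[\Theta(r)\le\Dcal_r(V)+Cr^{2s}\big(1+\Theta(r)+\Dcal_r(V)\big),\]
and the claim follows.

Assume now (ii). Define:
\[Y(\rho,\theta)=\cos^2\tfrac\theta2\,\log\big(\eta(r)^{-1}\eta(\rho)\big)+\sin^2\tfrac\theta2\,\log\big(\eta(-r)^{-1}\eta(-\rho)\big).\]
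Then $Y$ vanishes on $\rho=r$, $\vert Y\vert\le Cr$ and $\vert\nabla Y\vert\le Cr/\rho$. By Lemma~\ref{thm:Phi}(d), the map $\widetilde V=V+R_VY$ satisfies (i). By Lemma~\ref{thm:Phi}(b), $\vert\nabla\widetilde V\vert\le(1+Cr)\vert\nabla V\vert+Cr/\rho$. Since $a>0$, this gives $\Dcal_r(\widetilde V)\le(1+Cr)\Dcal_r(V)+Cr$. Apply the first case to $\widetilde V$.
\end{proof}

\begin{lem}\label{thm:cone}
Assume that $\psi(0)=\psi(\pi)=0$, or that $\int_0^\pi\psi\sin^a\theta\,\dd\theta=0$. Then $\widehat\psi(\rho,\theta)=(\rho/r)^{1-a}\psi(\theta)$ satisfies $\Dcal_r(\widehat\psi)\le\tau(\psi)$.
\end{lem}
\begin{proof}
Consider the form $\tau$ on $L^2(\sin^a\theta\,\dd\theta)$. Its first Dirichlet eigenvalue is $1-a$, with the positive eigenfunction $\sin^{1-a}\theta$. Its Neumann eigenvalues are $k(k+a)$, $k\ge0$, with the orthogonal polynomials in $\cos\theta$ as eigenfunctions. In both cases $(1-a)\int\vert\psi\vert^2\sin^a\theta\,\dd\theta\le\tau(\psi)$. Hence:
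\[\Dcal_r(\widehat\psi)=\frac1{2-a}\Big((1-a)^2\int_0^\pi\vert\psi\vert^2\sin^a\theta\,\dd\theta+\tau(\psi)\Big)\le\tau(\psi).\qedhere\]
\end{proof}

\subsection{Minimal lifts do not jump}
Assume for the moment that $a>0$. Define $\omega(\theta)$ and $c_a>0$ by $\omega(0)=1$, $\omega(\pi)=0$ and $\omega'=-c_a\sin^{-a}\theta$, and put $\Gamma=c_a/a$. As a function on the half plane, $\omega$ is the extension of a unit jump. We have $\tau(\omega)=c_a$ and $\Dcal_r(\omega)=\Gamma$.

\begin{lem}\label{thm:jump}
Let $Q_j\in\Hcal$ satisfy $\Phi(Q_j)\to\Id$ and $\vert Q_j\vert\to q\in\left]0,+\infty\right[$. After passing to a subsequence, there are $c>0$ and maps $S_j:B_1\to\Hcal$ such that:
\[\Dcal_1(Q_j\omega+S_j)\le\Gamma\vert Q_j\vert^2-c.\]
Each $S_j$ vanishes on $\rho=1$, and its trace is zero on $\left]0,1\right[$ and lies in $F$ on $\left]-1,0\right[$.
\end{lem}
\begin{proof}
We replace the jump by a staircase. Write $[\zeta,\zeta']=\iint y^a\nabla\zeta\cdot\nabla\zeta'$ for real functions on the half plane, and let $\omega_p$ be the translate of $\omega$ that jumps at $x=p$. If $\zeta$ is bounded, with bounded support and finite energy, integration in polar coordinates around $p$ gives:
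\begin{equation}\label{eq:flux}
[\omega_p,\zeta]=c_a\int_\R\operatorname{sign}(x-p)\,\vert x-p\vert^{a-1}\zeta(x,0)\,\dd x.
\end{equation}
Let $\zeta_1=\omega_{-2}-\omega_{-1}$ and $\zeta_2=\omega_{-1}-\omega_0$. Their traces are the characteristic functions of $\left]-2,-1\right[$ and $\left]-1,0\right[$. Since $\partial_x\omega=c_ay^{1-a}\rho^{a-2}$, they have finite energy and are $O(1/\rho)$ at infinity.

Fix a smooth cutoff $\chi(\rho)$, equal to $1$ for $\rho\le\frac14$ and to $0$ for $\rho\ge\frac12$. The functions $\zeta_i^L=\chi(\rho/L)\zeta_i$ tend to $\zeta_i$ in energy as $L\to+\infty$. From \eqref{eq:flux} we get, for large $L$:
\begin{gather*}
[\omega,\zeta_1^L]=-(2^a-1)\Gamma,\qquad[\omega,\zeta_2^L]=-\Gamma,\\
[\zeta_1,\zeta_1]=[\zeta_2,\zeta_2]=2\Gamma,\qquad[\zeta_1,\zeta_2]=-(2-2^a)\Gamma.
\end{gather*}
Therefore, adding $P_1\zeta_1^L+P_2\zeta_2^L$ to $Q\omega$ changes its weighted energy on $B_L$ by $2\Gamma J+\mathrm o(1)$ as $L\to+\infty$, uniformly for bounded $Q,P_1,P_2\in\Hcal$, where:
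\begin{multline*}
J(Q,P_1,P_2)=(2^a-1)\big(\vert P_1\vert^2-\langle P_1,Q\rangle\big)+\big(\vert P_2\vert^2-\langle P_2,Q\rangle\big)\\
+(2-2^a)\langle P_1,P_1-P_2\rangle.
\end{multline*}
It suffices to find bounded sequences $P_{1,j},P_{2,j}\in F$ with $\limsup J(Q_j,P_{1,j},P_{2,j})<0$. Indeed, we then fix a large $L$ and rescale $B_L$ to $B_1$.

We may assume that $Q_j$ converges weakly to some $Q$, which lies in $F$ by Lemma~\ref{thm:Phi}(e). If $Q\ne0$, use Lemma~\ref{thm:chord} and take $P_1=P(\varepsilon)$, $P_2=P(2\varepsilon)$, with $\varepsilon>0$ small and independent of $j$. The first two terms of $J(Q,P_1,P_2)$ are nonpositive. The third is negative, because $a<1$ and $\langle P_1,P_1-P_2\rangle=-\varepsilon^2\vert P'(0)\vert^2+\mathrm o(\varepsilon^2)$. Hence $J(Q_j,P_1,P_2)\to J(Q,P_1,P_2)<0$.

If $Q=0$, then $\Phi(Q_j/2)\to\Id$, and Lemma~\ref{thm:Phi}(d) gives $P_j\in F$ with $\vert P_j-Q_j/2\vert\to0$. In this case $J(Q_j,P_j,P_j)\to-2^aq^2/4$.
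\end{proof}

\begin{lem}\label{thm:density}
For every $s\in\left]0,\frac12\right]$, we have $\lim_{r\to0}\Theta(r)=0$.
\end{lem}
\begin{proof}
This is clear if $a=0$, so let $a>0$. The map $V(\rho,\theta)=U(r,\theta)$ has $\Dcal_r(V)=\tau(r)/a$. By Lemma~\ref{thm:comparison}(ii) and \eqref{eq:derivative}:
\[r\Theta'\ge\tau-a\Theta\ge-Cr^{2s}(1+\Theta).\]
So $\log(1+\Theta)+Cr^{2s}$ is non decreasing for a suitable $C$, and $\Theta$ has a finite limit $\Theta_0$ at $0$. There are good radii $r_j\to0$ with $\limsup\tau(r_j)\le a\Theta_0$. Otherwise $r\Theta'$ would have a positive lower bound near $0$, which is impossible since $\Theta\ge0$.

For each $j$, compose $U$ with the isometry $T_{u(-r_j)}$. It permutes the fibers of $\Phi$, sending $u(-r_j)$ to $0$ and its fiber to $F$. The arc $U(r_j,\cdot)$ becomes $Q_j\omega+\psi_j$, where $\psi_j(0)=\psi_j(\pi)=0$ and $\Phi(Q_j)=\eta(-r_j)^{-1}\eta(r_j)\to\Id$. Since $\omega'\sin^a\theta$ is constant, the mixed terms vanish, and Lemma~\ref{thm:cone} gives:
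\[\tau(r_j)=c_a\vert Q_j\vert^2+\tau(\psi_j),\qquad\Dcal_{r_j}(Q_j\omega+\widehat\psi_j)\le\Gamma\vert Q_j\vert^2+\tau(\psi_j).\]
The last bound equals $\tau(r_j)/a-(1/a-1)\tau(\psi_j)$. By Lemma~\ref{thm:comparison}(ii), its lower limit is at least $\Theta_0$. Hence $\tau(\psi_j)\to0$ and $\Gamma\vert Q_j\vert^2\to\Theta_0$.

Suppose that $\Theta_0>0$. Take $S_j$ from Lemma~\ref{thm:jump} and set $V_j=Q_j\omega+S_j(\cdot/r_j)+\widehat\psi_j$. After we undo the isometry, $V_j$ satisfies condition (ii) of Lemma~\ref{thm:comparison}. Thus $\Theta_0\le\limsup\Dcal_{r_j}(V_j)\le\Theta_0-c$, a contradiction.
\end{proof}

\subsection{Small energy decays}

\begin{lem}\label{thm:small}
Let $\delta>0$ be small. If $r$ is small and good and $\tau(r)\le\delta^2$, then:
\[\Theta(r)\le\big(1+C(\delta+r^{2s})\big)\tau(r)+Cr^{2s}.\]
\end{lem}
\begin{proof}
Let $\varphi=T_{u(r)}U(r,\cdot)$ and $\bar\eta=\eta(r)^{-1}\eta$. Then $\vert\varphi\vert\le C\delta$, and $d(\Id,\bar\eta)\le Cr$ on $[-r,r]$. Let $w_0\in\Hcal_0$ be the mean of $\varphi^\top$ for the weight $\sin^a\theta$, and set:
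\[\psi(\theta)=\varphi(\theta)-w_0-f\big(\varphi^\top(\theta),\bar\eta(r\cos\theta)\big).\]
Then $\psi^\top$ has weighted mean zero and $\psi^\perp$ vanishes at $0$ and $\pi$. We apply Lemma~\ref{thm:cone} to both components. Together with \eqref{eq:chart}, it shows that $W=w_0+\widehat\psi$ satisfies:
\[\Dcal_r(W)^{1/2}\le\tau(\psi)^{1/2}\le\big(1+C(\delta+r)\big)\tau(r)^{1/2}+Cr.\]
We have $\vert W^\top\vert\le C\delta$, and $W^\perp=0$ on $y=0$. So the map $V=W+f\big(W^\top,\bar\eta(x)\big)$ equals $\varphi$ on $\rho=r$, and $\Phi(V)=\bar\eta$ on $y=0$. By \eqref{eq:chart} again:
\[\Dcal_r(V)^{1/2}\le\big(1+C(\delta+r)\big)\Dcal_r(W)^{1/2}+Cr.\]
Apply Lemma~\ref{thm:comparison}(i) to $T_{u(r)}^{-1}V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{thm:Morrey}]
Since $a+2\alpha<1$, Lemma~\ref{thm:small} gives $\delta,r_0>0$ such that $(a+2\alpha)\Theta\le\tau+Cr^{2s}$ for all good $r\le r_0$ with $\tau(r)\le\delta^2$. The same inequality is trivial when $\Theta(r)\le\delta^2<\tau(r)$. Put $\widetilde\Theta=\Theta+Cr^{2s}/(2s-2\alpha)$. By \eqref{eq:derivative}, we have $r\widetilde\Theta'\ge2\alpha\widetilde\Theta$ for almost all $r\le r_0$ such that $\Theta(r)\le\delta^2$.

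Lemma~\ref{thm:density} provides $r_1\le r_0$ with $\widetilde\Theta(r_1)<\delta^2$. It follows that $\Theta(r)\le\delta^2(r/r_1)^{2\alpha}$ for all $r\le r_1$. The condition $\widetilde\Theta(r_1)<\delta^2$ persists under small changes of the center in $\T$ and of $u$ in $\Ecal$. By compactness of $\T$, the ratio $\Theta(r)/r^{2\alpha}$ is bounded uniformly in the center, and also uniformly along the sequence $u_j$.

Finally, we use the local trace inequality (see \cite[Section~2]{MSY}; it is classical for $a=0$). It says that the double integral in $(\mathrm M_\alpha)$ over $I=\left]-r,r\right[$ is at most $C\int_{B_{2r}}y^a\vert\nabla U\vert^2$.
\end{proof}

\section{The smoothness of minimal lifts}\label{sec:smooth}

We denote by $\Delta_L$, for $L=2,4,8,\dots$, the Littlewood--Paley operators on $\T$, with smooth symbols supported in $L/2\le\vert n\vert\le2L$. Again $u$ is a minimal lift of $\eta$.

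\begin{lem}\label{thm:Holder}
Let $s\le\frac12$ and assume $(\mathrm M_\alpha)$. Set $\gamma=\min\{\alpha,s\}$. Then $u\in C^\beta(\T,\Hcal)$ whenever $0<\beta\le\alpha+\gamma$ and $\beta<1$.
\end{lem}
\begin{proof}
Put $\ell=1/L$. It suffices to show that $\vert\Delta_Lu\vert\le C(\ell^{\alpha+\gamma}+\ell)$ at an arbitrary point, which we take as the origin. We estimate the two components of $R(0)^{-1}\Delta_Lu(0)$.

The kernel of $\Delta_L$ has mean zero and is bounded by $C\ell^{-1}(1+\vert x\vert/\ell)^{-3}$. Since $u\in C^\alpha$, inequality \eqref{eq:normal} bounds the component in $\kk$ by $C(\ell^{2\alpha}+\ell)$.

Let $\xi\in\Hcal_0$ be a unit vector and let $\kappa$ be the (even) kernel of $\Delta_LA^{-1}$. It satisfies $\vert\kappa\vert+\ell\vert\kappa'\vert\le C\ell^{2s-1}(1+\vert x\vert/\ell)^{-3}$. By Lemma~\ref{thm:EL}:
\[\big\langle\Delta_Lu(0),R(0)\xi\big\rangle=\langle Au,\zeta\rangle,\qquad\zeta(x)=\kappa(x)\big(R(0)-R(x)\big)\xi.\]
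By Lemma~\ref{thm:Phi}(b), $\Vert\zeta\Vert_{L^1}\le C\ell^{2s+\alpha}$. Write $A=(-\partial_x^2)^s+A_1$ as in Lemma~\ref{thm:comparison}. The integral representation of $(-\partial_x^2)^s$ (see \cite{RS}) gives:
\[\vert\langle Au,\zeta\rangle\vert\le C\Vert\zeta\Vert_{L^1}+C\iint\frac{\vert u(x)-u(x')\vert\,\vert\zeta(x)-\zeta(x')\vert}{\vert x-x'\vert^{1+2s}}\,\dd x\,\dd x'.\]
Since $u\in C^\gamma$ and $\gamma<2s$, the region $\vert x-x'\vert>\ell$ contributes at most $C\Vert\zeta\Vert_{L^1}\ell^{\gamma-2s}\le C\ell^{\alpha+\gamma}$. For $\vert x-x'\vert\le\ell$ we have:
\[\vert\zeta(x)-\zeta(x')\vert\le C\ell^{2s-1}(1+\vert x\vert/\ell)^{-2}\big(\vert u(x)-u(x')\vert+\ell^{\alpha-1}\vert x-x'\vert\big).\]
Cover this region by squares of side $3\ell$, spaced by $\ell$ along the diagonal. By $(\mathrm M_\alpha)$ and the $C^\alpha$ bound, the $i$-th square from the origin contributes at most $C(1+\vert i\vert)^{-2}\ell^{2s-1}\ell^{a+2\alpha}$. The sum is at most $C\ell^{2\alpha}$.
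\end{proof}

Above the exponent $\frac12$, regularity passes from the endpoint to the geodesic by a commutator argument. The same idea is used for diffeomorphism groups by Heslin \cite{Heslin}.

\begin{lem}\label{thm:commutator}
Let $\sigma>\frac12$, $0<\varepsilon<\min\{1,\sigma-\frac12\}$ and $-\sigma\le\nu\le\sigma-\varepsilon$. Let $\Pi$ be a Fourier multiplier whose symbol $\mu$ is supported in $L/2\le\vert n\vert\le2L$, with $\vert\mu\vert\le1$ and $\vert\mu(n)-\mu(k)\vert\le\vert n-k\vert/L$. Then:
\[\Vert\Pi(bv)-b\,\Pi v\Vert_{L^2}\le CL^{-\nu-\varepsilon}\Vert b\Vert_{H^\sigma}\Vert v\Vert_{H^\nu}.\]
\end{lem}
\begin{proof}
Normalize $b$ and $v$ to have norm one. The $n$-th Fourier coefficient of the commutator is $\sum_k\big(\mu(n)-\mu(k)\big)\hat b(n-k)\hat v(k)$. We split the sum into three parts.

For $L/4\le\vert k\vert\le4L$, use $\vert\mu(n)-\mu(k)\vert\le2(\vert n-k\vert/L)^\varepsilon$, the bound $\sum_l\vert l\vert^\varepsilon\vert\hat b(l)\vert\le C$, and Young's inequality. In the other two parts only the values of $n$ in the support of $\mu$ occur.

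For $\vert k\vert<L/4$ we have $\vert n-k\vert\ge L/4$. Young's inequality bounds this part by $CL^{-\sigma}\sum_{\vert k\vert<L}\vert\hat v(k)\vert$. The sum is at most $CL^{\sigma-\varepsilon-\nu}$, because $\sigma-\varepsilon>\frac12$ and $\sigma-\varepsilon\ge\nu$.

For $\vert k\vert>4L$ we have $\vert n-k\vert\ge\vert k\vert/2$. By the Cauchy--Schwarz inequality each coefficient is at most $CL^{-\sigma-\nu}$. So this part has norm at most $CL^{1/2-\sigma-\nu}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{thm:regularity}]
We first show that $u\in L^2([0,1],H^{\sigma_0})$ for some $\sigma_0>\frac12$ with $\sigma_0\ge s$. If $s>\frac12$, take $\sigma_0=s$. If $s\le\frac12$, Proposition~\ref{thm:Morrey} with $\alpha=3s/4$ and Lemma~\ref{thm:Holder} give $u\in C^{3s/2}$. For $\beta>s$, the condition $u\in C^\beta$ implies $(\mathrm M_\beta)$. So finitely many further applications of Lemma~\ref{thm:Holder} give $u\in C^{9/10}(\T,\Hcal)$, and we may take $\sigma_0=\frac34$.

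By Lemma~\ref{thm:EL} and \eqref{eq:Rsigma}, there is $m_0\in H^{\sigma_0-2s}$ with $R(t)^{-1}Au(t)=m_0$ for almost all $t$. We also have:
\begin{equation}\label{eq:constraint}
\eta^{-1}\partial_x\eta=\int_0^1R(t)^{-1}\partial_xu(t)\,\dd t.
\end{equation}
For $u$ smooth in $x$ and $\eta=\Phi\circ u$, this is Lemma~\ref{thm:Phi}(c). It extends to our case because both sides depend continuously on $u\in L^2([0,1],H^{\sigma_0})$, with values in $H^{\sigma_0-1}$.

Fix $0<\varepsilon<\min\{1,2s,\sigma_0-\frac12\}$, and suppose that $u\in L^2([0,1],H^\sigma)$ for some $\sigma\ge\sigma_0$. Then $m_0\in H^{\sigma-2s}$. Apply $\Delta_L$ to \eqref{eq:constraint} and use Lemma~\ref{thm:commutator} twice. The first time $\nu=\sigma-1$ and $\Pi$ is a fixed multiple of $\Delta_L$. The second time $\nu=\sigma-2s$ and $\Pi$ is a fixed multiple of $L^{2s-1}\Delta_L\partial_xA^{-1}$. Up to errors $O(L^{1-\sigma-\varepsilon})$ in $L^2$, we obtain:
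\[\Delta_L(\eta^{-1}\partial_x\eta)\approx\int_0^1R^{-1}\Delta_L\partial_xA^{-1}(Rm_0)\,\dd t\approx\Delta_L\partial_xA^{-1}m_0.\]
Since $\eta$ is smooth, $\Vert\Delta_Lm_0\Vert_{L^2}\le CL^{2s-\sigma-\varepsilon}$, and so $m_0\in H^{\sigma-2s+\varepsilon/2}$. This exponent lies in $[-\sigma,\sigma]$, hence $u=A^{-1}(Rm_0)\in C^0([0,1],H^{\sigma+\varepsilon/2})$.

By induction, $u$ is continuous in $t$ with values in every $H^\sigma$. The equations $u=A^{-1}(Rm_0)$ and $\partial_tR=\ad_uR$ then give smoothness in $t$. So $g(t,x)=g_{u(x)}(t)$ is a smooth solution of \eqref{eq:geodesic} ending at $\eta$.

All the bounds of this section depend only on bounds for $E(u)$, for the derivatives of $\eta$, and for the constant $M$ of Proposition~\ref{thm:Morrey}. The sequence $u_j$ is therefore bounded in every $C^k$, and it converges to $u$ in $C^\infty$.
\end{proof}

\section{Shortest paths and conjugate points}\label{sec:shortest}

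We first record the basic properties of $\Exp$; for loop groups the Fredholm property goes back to \cite{Misiolek}. The lemma also covers the ball, with $s=1$ and $A=-\Delta$ acting on maps that vanish on $\partial\Ball$. Fix a large integer $\sigma$.

\begin{lem}\label{thm:Fredholm}
Every smooth initial velocity $u_0$ generates a smooth geodesic $g$ defined for all times. The map $\Exp$ extends smoothly to an $H^\sigma$-neighborhood of $u_0$, with values in the group of $H^\sigma$ maps, and its differential at $u_0$ is Fredholm of index zero.
\end{lem}
\begin{proof}
The equation $\partial_tg=(A^{-1}\Ad_gm_0)g$ is a smooth ordinary differential equation on the group of $H^\sigma$ maps, with parameter $m_0=Au_0\in H^{\sigma-2s}$. Let $m_0$ be smooth and put $R=\Ad_g$. Since $\vert Rm_0\vert=\vert m_0\vert$ and $A^{-1}$ is bounded on $L^\infty$, the velocity is uniformly bounded. Moser's product inequality then gives $\Vert\partial_tR\Vert_{H^\sigma}\le C\Vert R\Vert_{H^\sigma}$, for every large $\sigma$. So the solution is global and smooth.

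A variation $\mu$ of $m_0$ produces the variation $gZ$ of $g$, where:
\begin{equation}\label{eq:Jacobi}
R^{-1}AR\,\partial_tZ-[Z,m_0]=\mu,\qquad Z(0)=0.
\end{equation}
Thus $Z(1)=\int_0^1R^{-1}A^{-1}R\big(\mu+[Z,m_0]\big)\,\dd t$. The term containing $[Z,m_0]$ lies in $H^{\sigma+2s}$. The operator $R^{-1}A^{-1}R-A^{-1}=-R^{-1}A^{-1}[A,R]A^{-1}$ maps $H^{\sigma-2s}$ to $H^{\sigma+1}$. Hence $\mu\mapsto Z(1)$ is a compact perturbation of the isomorphism $A^{-1}$.
\end{proof}

Let $\mathrm{dist}$ denote the infimum of the lengths of piecewise smooth paths in $LK$. By reparameterization, its square is the infimum of $E$ over the velocities of such paths.

\begin{proof}[Proof of (a)]
By right invariance, we may take the endpoints to be $\Id$ and a loop $\eta$ in the identity component. A path from $\Id$ to $\eta$ is covered by a path in $LG$ from $\Id$ to one of the loops $\tilde\eta$ that cover $\eta$. These loops differ by elements of a discrete central subgroup of $G$. A lift $u$ of $\tilde\eta$ satisfies $E(u)\ge c\int_\T d(\Id,\tilde\eta)^2$ with $c>0$, by Lemma~\ref{thm:Phi}(b). So only finitely many $\tilde\eta$ have lifts with energy below a given bound.

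By Lemma~\ref{thm:existence}, $E$ therefore attains its minimum over the lifts of all the loops $\tilde\eta$. By Proposition~\ref{thm:regularity}, a minimizer is the velocity of a smooth geodesic from $\Id$ to $\eta$. Thus the minimum equals $\mathrm{dist}(\Id,\eta)^2$, and this geodesic is a shortest path.
\end{proof}

\begin{proof}[Proof of (b)]
Take $\lambda=0$. If $g$ is a path in $LK$ with velocity $u$ and $k$ is a path in $K$, then $kg$ has velocity $k'k^{-1}+\Ad_ku$. This change does not affect $\sum\vert n\vert^{2s}\vert\hat u(n)\vert^2$, and we can choose $k$, with $k(0)=\Id$, so that the new velocity has mean zero on $\T$. Hence every path in $\Omega K$ from $\Id$ to $\eta$ has length at least $\ell=\min_{k\in K}\mathrm{dist}(\Id,k\eta)$.

Let $k$ attain this minimum, and let $g$ be a minimizing geodesic from $\Id$ to $k\eta$. Then $g(t,0)^{-1}g(t,\cdot)$ is a smooth path in $\Omega K$ from $\Id$ to $\eta$, with speed at most $\ell$. It is therefore a shortest path with constant speed, and so it is a geodesic.
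\end{proof}

\begin{proof}[Proof of (c)]
Let $\mathcal U$ be the set in question. To see that it is dense, let $g$ be a minimizing geodesic from $\Id$ to $\eta$. We show that $g(t_0)\in\mathcal U$ for $0<t_0<1$. Any shortest path to $g(t_0)$, run with the speed of $g$ and followed by $g\vert_{[t_0,1]}$, has a minimal lift as its velocity. It is then a geodesic that agrees with $g$ on $[t_0,1]$, so it equals $g$.

Next, let $Z$ be a piecewise $C^1$ curve in $H^\sigma(\T,\kk)$ with $Z(0)=Z(1)=0$. The velocities of the paths $g\exp(\varepsilon Z)$ are lifts. The coefficient of $\varepsilon^2$ in their energy is the index form:
\[I(Z,Z)=\int_0^1\big\langle R^{-1}AR\,\partial_tZ-[Z,m_0],\partial_tZ\big\rangle_{L^2}\,\dd t,\]
which is therefore nonnegative. If $g(t_0)$ were conjugate to $\Id$, Lemma~\ref{thm:Fredholm} would give a solution of \eqref{eq:Jacobi} with $\mu\ne0$ and $Z(t_0)=0$. Extend $Z\vert_{[0,t_0]}$ by zero. Then $I(Z,Z)=0$, so $Z$ is in the kernel of $I$. This means that $R^{-1}AR\,\partial_tZ-[Z,m_0]$ is constant on $[0,1]$, which forces $\mu=0$, a contradiction.

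To see that $\mathcal U$ is open, let $\eta_j\to\eta\in\mathcal U$, and let $u_j$ be the velocity of any minimizing geodesic from $\Id$ to $\eta_j$. Then $E(u_j)\to\mathrm{dist}(\Id,\eta)^2$. Every subsequence has a further subsequence along which $\Phi\circ u_j$ converges smoothly to a loop covering $\eta$ and $u_j$ converges weakly. By Lemma~\ref{thm:existence} and the proof of (a), the weak limit is the velocity $u$ of the unique minimizing geodesic to $\eta$. The norms converge, so $u_j\to u$ in $\Ecal$. By Proposition~\ref{thm:regularity}, the initial velocities converge in $C^\infty$. But $\Exp$ is a diffeomorphism on an $H^\sigma$-neighborhood of their limit. Hence $\eta_j\in\mathcal U$ for large $j$.
\end{proof}

\section{A Fredholm exponential map that is not onto}\label{sec:notonto}

By Lemma~\ref{thm:Fredholm}, the last statement of the Theorem reduces to the proposition below. As in the non existence theorem of Lawson and Osserman \cite{LO}, we set an energy bound valid for all solutions against a topological obstruction. The endpoint is a dipole, similar to the boundary data of Hardt and Lin \cite{HL}.

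\begin{prop}\label{thm:notonto}
Let $n\ge4$ and $\pi_n(K)\ne0$. There is a smooth map $\eta:\Ball\to K$, smoothly homotopic to $\Id$ through maps equal to $\Id$ near $\partial\Ball$, which is not the endpoint of any geodesic issuing from $\Id$.
\end{prop}

In this section we compose $\Phi$ with the covering $G\to K$. The velocity of a geodesic from $\Id$ to $\eta$ is a smooth map $u:\Ball\to\Hcal$ that vanishes on $\partial\Ball$ and satisfies:
\begin{equation}\label{eq:ball}
-\Delta u=Rm_0,\qquad(R^{-1}\partial_iu)^\perp=\eta^{-1}\partial_i\eta,\qquad\Vert\nabla R\Vert\le C\vert\nabla u\vert,
\end{equation}
where $m_0:\Ball\to\kk$. Put $\ee=\vert\nabla u\vert^2$ and $E=\int_\Ball\ee$. We write $x=(x_1,x')\in\R\times\R^{n-1}$ and consider the vector field $X=(0,x')$.

\begin{lem}\label{thm:Pohozaev}
Let $Z=\eta^{-1}\partial_X\eta$. There is $\varepsilon_0>0$, depending only on $K$ and $n$, such that $\Vert Z\Vert_{L^\infty}\le\varepsilon_0$ implies $E\le16\Vert\nabla Z\Vert_{L^2}^2$.
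\end{lem}
\begin{proof}
Integration by parts gives the Pohozaev identity:
\[\int_\Ball\langle\Delta u,\partial_Xu\rangle=\frac{n-1}2E-\int_\Ball\vert\nabla_{x'}u\vert^2+\frac12\int_{\partial\Ball}\vert x'\vert^2\ee.\]
Since $n\ge4$, the right side is at least $E/2$. By \eqref{eq:ball}, we have $\langle\Delta u,\partial_Xu\rangle=-\langle m_0,Z\rangle=\langle\Delta u,RZ\rangle$. We only use maps $\eta$ equal to $\Id$ near $\partial\Ball$, so $Z$ vanishes there, and:
\[\frac E2\le-\int_\Ball\big\langle\nabla u,\nabla(RZ)\big\rangle\le C\Vert Z\Vert_{L^\infty}E+\Vert\nabla Z\Vert_{L^2}E^{1/2}.\]
Take $\varepsilon_0=1/(4C)$.
\end{proof}

The next lemma is Schoen's small energy estimate \cite{Schoen}, adapted to our target.

\begin{lem}\label{thm:Schoen}
Assume that $\eta=\Id$ on a ball $B(z,\frac18)\subset\Ball$. If $E$ is small enough, then $\ee(z)\le CE$. The threshold and the constant depend only on $K$ and $n$.
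\end{lem}
\begin{proof}
On this ball $(R^{-1}\partial_iu)^\perp=0$. Differentiating this identity gives $\vert m_0\vert\le C\ee$, and so:
\[-\tfrac12\Delta\ee\le\sum_i\big\langle\partial_iu,\partial_i(Rm_0)\big\rangle=\sum_i\big\langle\partial_iu,(\partial_iR)m_0\big\rangle\le C\ee^2.\]
Also $\langle\Delta u,\partial_iu\rangle=0$, so the tensor $\ee\,\delta_{ik}-2\langle\partial_iu,\partial_ku\rangle$ is divergence free. As usual, it follows that $r^{2-n}\int_{B(x,r)}\ee$ is non decreasing in $r$, as long as $B(x,r)\subset B(z,\frac18)$.

Let $x$ maximize $\varrho(x)^2\ee(x)$ on $B(z,\frac1{16})$, where $\varrho$ is the distance to the boundary of that ball. We may assume that the maximum is positive. Put $r=\min\{\varrho(x)/2,\ee(x)^{-1/2}\}$. On $B(x,r)$ we have $\ee\le4\ee(x)$, hence $-\Delta\ee\le Cr^{-2}\ee$. The mean value inequality and monotonicity give:
\[r^2\ee(x)\le Cr^{2-n}\int_{B(x,r)}\ee\le C'E.\]
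If $C'E<1$, then $r=\varrho(x)/2$. So $\varrho^2\ee\le4C'E$ on $B(z,\frac1{16})$, and in particular at $z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{thm:notonto}]
Let $h:\R^n\to K$ be a smooth map that represents a nonzero element of $\pi_n(K)$ and equals $\Id$ outside a compact subset of $\{\vert x_1\vert<1,\ \frac12<\vert x'\vert<1\}$. For $\varepsilon>0$, set:
\[h_\varepsilon(x)=h\big(x_1,\vert x'\vert^{\varepsilon-1}x'\big).\]
This map is smooth and represents the same class. It equals $\Id$ outside $\{\vert x_1\vert<1,\ \vert x'\vert<1\}$, and $\Vert\partial_Xh_\varepsilon\Vert_{L^\infty}=\varepsilon\Vert\partial_Xh\Vert_{L^\infty}$. Fix $\varepsilon$ so that this number is at most $\varepsilon_0$. For small $r>0$, define:
\[\eta(x)=h_\varepsilon\Big(\frac{x_1^2-1/4}r,\frac{x'}r\Big).\]
Lowering the constant $1/4$ to $-r$ gives the required homotopy to $\Id$.

The map $\eta$ equals $\Id$ outside two balls of radius $Cr$, centered at $\pm p=(\pm\frac12,0)$. We have $\Vert Z\Vert_{L^\infty}\le\varepsilon_0$ and $\Vert\nabla Z\Vert_{L^2}^2\le Cr^{n-2}$, with $C$ independent of $r$. Suppose that a geodesic from $\Id$ ends at $\eta$. By Lemma~\ref{thm:Pohozaev}, $E\le Cr^{n-2}$.

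Let $D$ be the closed ball of radius $\frac14$ around $p$, and fix $z_0\in\partial D$. For small $r$, Lemma~\ref{thm:Schoen} applies at every point of $\partial D$, so $\vert u-u(z_0)\vert\le Cr^{(n-2)/2}$ on $\partial D$. The maps
\[D\ni x\longmapsto\Phi\big((1-\theta)u(z_0)+\theta u(x)\big),\qquad\theta\in[0,1],\]
form a homotopy from the constant $\Id$ to $\eta\vert_D$. By Lemma~\ref{thm:Phi}(b), for small $r$ they all send $\partial D$ into a fixed contractible neighborhood $N$ of $\Id$. Hence $\eta\vert_D$ is trivial in $\pi_n(K,N)\cong\pi_n(K)$. But it represents the class of $h$, a contradiction.
\end{proof}

\end{document}
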